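\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Ninfty}{\mathbb{N}_\infty}
\newcommand{\Cantor}{2^{\mathbb{N}}}
\newcommand{\Baire}{\mathbb{N}^{\mathbb{N}}}
\newcommand{\inl}{\mathsf{inl}}
\newcommand{\inr}{\mathsf{inr}}
\newcommand{\LPO}{\mathsf{LPO}}
\newcommand{\LLPO}{\mathsf{LLPO}}
\newcommand{\MP}{\mathsf{MP}}
\newcommand{\dneg}{\neg\neg}
\newcommand{\modal}{\bigcirc_{\LPO}}

\title{A short proof of the Myhill isomorphism theorem\\ for the conatural numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pradic proved that, under Markov's principle, the Myhill isomorphism theorem carries over from $\bN$ to the conatural numbers $\Ninfty$, provided that the correctness of the bijection is asserted only after one question to the limited principle of omniscience.

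We give a short proof of this theorem. The two given injections restrict to an enumerable set of isolated points of $\Ninfty$. The ordinary Myhill theorem yields a permutation of that set, and a one-line formula extends it to $\Ninfty$. Independently, we give short proofs that the proviso cannot be dropped and that the result does not extend to $2\times\Ninfty$, $\bN+\Ninfty$, $\bN\times\Ninfty$, $\Ninfty^2$, $\Cantor$ or $\Baire$.
\end{abstract}

Myhill's isomorphism theorem~\cite{Myhill55} says that two subsets of $\bN$ which reduce to each other by injections are matched by a permutation of $\bN$. Its proof is a constructive back-and-forth argument. Bauer asked which other sets can play the role of $\bN$, in the following sense (see~\cite{Pradic}).

\begin{definition}\label{def:myhill}
A set $X$ has the \emph{Myhill property} if, whenever $A,B\subseteq X$ and $f,g:X\to X$ are injections with $A=f^{-1}(B)$ and $B=g^{-1}(A)$, some bijection $h:X\to X$ satisfies $h(A)=B$.
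\end{definition}

Discrete enumerable sets have this property~\cite{FJS23}. For the set $\Ninfty$ of conatural numbers, the question was answered by Pradic~\cite{Pradic}. The property itself is not constructively provable, but Markov's principle gives a bijection that matches the bicomplements of $A$ and $B$. More precisely, it gives what is called there the $\modal$ strong Myhill property (Theorem~\ref{thm:main} below).

The proof in~\cite[\S3.2]{Pradic}, the only one we know of, redoes the back-and-forth inside $\Ninfty$. It maintains two kinds of finite approximations, continuous and discontinuous. Each step may be interrupted by the discovery that $f$ or $g$ moves $\infty$, which forces a conversion from the first kind to the second. The bijection is then assembled by cases, and its correctness is checked by replaying the construction.

We show that the back-and-forth needs no modification at all. It suffices to run it on the set
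\[
D=\{x\in\Ninfty \mid \text{one of $x$, $f(\infty)$, $g(\infty)$ is finite}\},
\]
which is discrete and enumerable although we cannot tell whether it contains $\infty$. Two ideas are retained from~\cite{Pradic}: a finite value of $f(\infty)$ makes $\Ninfty$ discrete, and the question to ask about $x$ is whether $x$ is finite or such a value appears. What we add is the reduction to $D$ and the extension of permutations from $D$ to $\Ninfty$.

Section~\ref{sec:background} recalls the background, including a proof of Myhill's theorem, and Section~\ref{sec:positive} proves the main theorem. These two sections rely on no outside result. Section~\ref{sec:negative}, which is not needed for the main theorem, treats the concrete counterexamples of~\cite{Pradic}.

\paragraph{Foundations and notation.}
As in~\cite{Pradic}, the ambient theory is intuitionistic Zermelo set theory with bounded comprehension. Countable choice is not assumed. The coprojections into a disjoint union are $\inl$ and $\inr$. A point $x\in X$ is \emph{isolated} if $x=y\vee x\neq y$ for all $y\in X$. A set is \emph{discrete} if all its points are isolated, and \emph{enumerable} if $\bN$ surjects onto it. A proposition $p$ is \emph{stable} if $\dneg p\Rightarrow p$, and a subset is stable if membership in it is. Since $\dneg(q\vee\neg q)$ always holds, a stable proposition may be proved by cases on any proposition $q$.

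\section{Background}\label{sec:background}

\subsection{The conatural numbers}

The elements of $\Ninfty$ are the binary sequences with at most one $1$. We identify $n\in\bN$ with $0^n10^\omega$, call such points \emph{finite}, and put $\infty=0^\omega$. Thus
\[
x=n \iff x_n=1 \qquad (x\in\Ninfty,\ n\in\bN).
\]
In particular, finite points are isolated and a point that is not finite equals $\infty$. Equality on $\Ninfty$ is stable, as it is tested bit by bit. The point $\inf(x,y)$ has its $1$ at the first position, if any, where $x$ or $y$ has one. It is finite exactly when $x$ or $y$ is, and it is $\infty$ exactly when both are.

\emph{Markov's principle} ($\MP$) says that every $x\neq\infty$ in $\Ninfty$ is finite. The \emph{limited principle of omniscience} ($\LPO$) says that every $x\in\Ninfty$ is finite or equal to $\infty$; it makes $\Ninfty$ discrete. The usual formulations, for arbitrary binary sequences, follow from these by erasing every $1$ after the first.

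\begin{lemma}\label{lem:isolated}
Assume $\MP$. If an injection $f:\Ninfty\to X$ sends $\infty$ to an isolated point, then $\LPO$ holds.
\end{lemma}
\begin{proof}
If $f(x)=f(\infty)$, then $x=\infty$. Otherwise $x\neq\infty$, so $x$ is finite.
\end{proof}

\subsection{The Myhill isomorphism theorem}

Injections $f,g:X\to X$ determine a graph on $X+X$, with an edge between $\inl(x)$ and $\inr(f(x))$ and an edge between $\inr(y)$ and $\inl(g(y))$ for all $x,y\in X$. Write $x\sim y$ if a path joins $\inl(x)$ to $\inr(y)$. By injectivity, a path reduces to one that only applies $f$ and $g$ or only undoes them. So $x\sim y$ is the relation written $\bigcup_{m\in\bZ}f\circ(g\circ f)^m$ in~\cite{Pradic}.\footnote{For $m<0$ the word is understood to be reduced, so that $f\circ(g\circ f)^{-1}$ means $g^{-1}$. Otherwise the relation could contain a bijection only when $f$ is onto.} In the situation of Definition~\ref{def:myhill}, induction on the path shows that
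\begin{equation}\label{eq:preserve}
x\sim y \quad\Longrightarrow\quad (x\in A\iff y\in B).
\end{equation}

\begin{definition}
A set $X$ has the \emph{strong Myhill property} if for all injections $f,g:X\to X$ there is a bijection $h:X\to X$ with $x\sim h(x)$ for every $x$.
\end{definition}

The next theorem and its proof are classical~\cite{Myhill55}; see~\cite{FJS23,Kirst22} for constructive accounts.

\begin{theorem}\label{thm:myhill}
Every discrete enumerable set $X$ has the strong Myhill property.
\end{theorem}
\begin{proof}
Call \emph{matching} a finite partial injection $I$ on $X$ with $x\sim I(x)$ for all $x$ in its domain. Its domain and range are decidable because $X$ is discrete.

Given $x$ outside the domain of $I$, put $x_0=x$, and put $x_{k+1}=I^{-1}(f(x_k))$ as long as $f(x_k)$ is in the range of $I$. The $x_k$ are distinct, since $I^{-1}\circ f$ is injective and does not take the value $x_0$. All but the first lie in the domain of $I$, so the process stops, at some $f(x_k)$ outside the range of $I$. Each step stays in the same component of the graph, so $x\sim f(x_k)$, and adding the pair $(x,f(x_k))$ to $I$ gives a matching. Symmetrically, using $g$, we can add any missing point to the range.

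Let $e:\bN\to X$ be onto. Start from the empty matching and, at stage $n$, add $e(n)$ to the domain and then to the range if it is missing. The union of these matchings is the required bijection.
\end{proof}

\section{The positive result}\label{sec:positive}

\subsection{The modal Myhill property}

Following~\cite[\S3.1]{Pradic}, we express that $p$ holds after one $\LPO$ question by
\[
\modal\, p \quad:\Longleftrightarrow\quad \exists w\in\Ninfty.\ \bigl((w\text{ is finite}\ \vee\ w=\infty)\Rightarrow p\bigr).
\]

\begin{definition}
A set $X$ has the \emph{$\modal$ strong Myhill property} if for all injections $f,g:X\to X$ there is a bijection $h:X\to X$ with $\modal(x\sim h(x))$ for every $x$. It has the \emph{$\dneg$ Myhill property} if the condition of Definition~\ref{def:myhill} holds for stable $A$ and $B$.
\end{definition}

Every $w$ satisfies $\dneg(w\text{ is finite}\vee w=\infty)$, so $\modal\,p$ implies $\dneg p$. By~\eqref{eq:preserve}, a bijection as in the first property therefore satisfies $\dneg(x\in A)\Leftrightarrow\dneg(h(x)\in B)$. In particular, the first property implies the second.

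\subsection{The conatural numbers have the $\modal$ strong Myhill property}

\begin{theorem}[Pradic]\label{thm:main}
Under $\MP$, the set $\Ninfty$ has the $\modal$ strong Myhill property.
\end{theorem}

To define a bijection $h$ of $\Ninfty$, we must compute the $n$th bit of $h(x)$, that is, decide whether $x$ is the preimage of $n$. This is possible as soon as that preimage is isolated, which gives the following lemma.

\begin{lemma}\label{lem:extend}
Let $\bN\subseteq D\subseteq\Ninfty$, and suppose that every point of $D$ is isolated in $\Ninfty$. Then every bijection $\sigma:D\to D$ extends to a bijection of $\Ninfty$ that fixes each point outside $D$.
\end{lemma}
\begin{proof}
For $x\in\Ninfty$, define a binary sequence $\bar\sigma(x)$ by
\[
\bar\sigma(x)_n=1 \iff x=\sigma^{-1}(n).
\]
The condition is decidable because $\sigma^{-1}(n)$ is isolated, and it holds for at most one $n$. So $\bar\sigma$ maps $\Ninfty$ to $\Ninfty$. If $x\in D$, the condition says that $\sigma(x)=n$, so $\bar\sigma(x)=\sigma(x)$. If $x\notin D$, then $x$ is not finite and the condition never holds, so $\bar\sigma(x)=\infty=x$.

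Apply the same construction to $\tau=\sigma^{-1}$. The equations $\bar\tau(\bar\sigma(x))=x$ and $\bar\sigma(\bar\tau(x))=x$ hold both when $x\in D$ and when $x\notin D$. Being stable, they hold for all $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f,g:\Ninfty\to\Ninfty$ be injections, and put
\[
c=\inf(f(\infty),g(\infty)),\qquad D=\{x\in\Ninfty\mid \inf(x,c)\text{ is finite}\}.
\]
If $c$ is finite, then $f(\infty)$ or $g(\infty)$ is finite, so $\LPO$ holds by Lemma~\ref{lem:isolated}. The set $D$ contains $\bN$ and has three further properties.
\begin{itemize}
\item \emph{Its points are isolated in $\Ninfty$.} If $x\in D$, then either $x$ is finite, or $c$ is finite and $\Ninfty$ is discrete.
\item \emph{It is enumerable.} Put $e(2n)=n$, and put $e(2n+1)=\infty$ if $c=n$ and $e(2n+1)=n$ otherwise. These values lie in $D$. They cover $D$, because when $c$ is finite every point is finite or $\infty$.
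\item \emph{It is closed under $f$ and $g$.} Let $x\in D$. If $\inf(f(x),c)=\infty$, then $c=\infty$ and $f(x)=\infty=f(\infty)$, so $x=\infty$, contrary to $x\in D$. Hence $f(x)\in D$ by $\MP$. The same argument applies to $g$.
\end{itemize}
Theorem~\ref{thm:myhill}, applied to the restrictions of $f$ and $g$, gives a bijection $\sigma:D\to D$ with $x\sim\sigma(x)$ for all $x\in D$. Let $h$ be its extension from Lemma~\ref{lem:extend}.

Given $x\in\Ninfty$, take $w=\inf(x,c)$. If $w$ is finite, then $x\in D$ and $h(x)=\sigma(x)$. If $w=\infty$, then $x\notin D$ and $h(x)=x=\infty=f(x)$. In both cases $x\sim h(x)$. Thus $w$ witnesses $\modal(x\sim h(x))$.
\end{proof}

\section{Negative results}\label{sec:negative}

We now show that Theorem~\ref{thm:main} extends neither to the unrestricted Myhill property nor to the other sets listed in the abstract. We use one outside result.

\begin{theorem}[Escard\'o~{\cite[Theorem 3.15]{Esc13}}]\label{thm:search}
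The set $\Ninfty$ is \emph{searchable}: each of its decidable subsets is either inhabited or empty.
\end{theorem}

An injection $v:\bN\to\bN$ with decidable image extends to an injection $\hat v:\Ninfty\to\Ninfty$. The sequence $\hat v(x)$ has the bit $x_k$ at position $v(k)$, and $0$ at positions outside the image of $v$. This defines $x+1$, $2x$ and $2x+1$ for $x\in\Ninfty$. Call a point \emph{even} if it has the form $2x$. This means that its bits at odd positions vanish, which is a stable condition.

\subsection{Sets for which the $\dneg$ Myhill property implies $\LPO$}

The next theorem is in~\cite[\S4.1]{Pradic}, with a stronger hypothesis in the cases of $\bN+\Ninfty$, $\Cantor$ and $\Baire$. The argument for the two products is taken from there.

\begin{theorem}\label{thm:lpo}
Assume $\MP$. If one of $\bN+\Ninfty$, $\bN\times\Ninfty$, $\Ninfty^2$, $\Cantor$, $\Baire$ has the $\dneg$ Myhill property, then $\LPO$ holds.
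\end{theorem}
\begin{proof}
In each case we give stable sets $A,B$ and injections $f,g$ with $A=f^{-1}(B)$ and $B=g^{-1}(A)$, and deduce $\LPO$ from $A\cong B$.

For $\bN+\Ninfty$, let $A=\{\inr(x)\mid x\text{ is even}\}$ and $B=A\cup\inl(\bN)$. Put $v(2n)=4n$ and $v(2n+1)=4n+1$, so that $\hat v(x)$ is even exactly when $x$ is. Let $f$ and $g$ both send $\inr(x)$ to $\inr(\hat v(x))$, and put
\[
f(\inl(n))=\inr(4n+3),\qquad g(\inl(n))=\inr(4n+2).
\]
As $A\cong\Ninfty$ is searchable, so is $B$. Given $t\in\Ninfty$, searching $B$ for an $\inl(n)$ with $t_n=1$ shows that $t$ is finite or $\infty$.

For $Y\times\Ninfty$, where $Y$ is $\bN$ or $\Ninfty$, let $B=Y\times\{\infty\}$ and $A=B\cup\{(0,0)\}$. Put $g(y,x)=(y,x+1)$. Let $f$ send the isolated point $(0,0)$ to $(0,\infty)$ and every other $(y,x)$ to $(y+1,x)$. A bijection of $Y\times\Ninfty$ carrying $A$ to $B$ sends $(0,0)$ to an isolated point $(y,\infty)$. Lemma~\ref{lem:isolated} then applies to $x\mapsto(y,x)$.

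For $X=\Cantor$ or $X=\Baire$, interleaving gives a bijection $\langle-,-\rangle:X^2\to X$, so we may work in $X^2$. Put $z=0^\omega$, $r=10^\omega$ and
\[
A=\{(p,z)\mid p_0=0\ \vee\ p=r\},\qquad B=X\times\{z\}.
\]
Let $\chi(p,q)_n$ be $0$ if $q_n=0\wedge(p_0=0\vee p_n=r_n)$, and $1$ otherwise. Then $A=\chi^{-1}(z)$. Take
\[
f(p,q)=(\langle p,q\rangle,\chi(p,q)),\qquad g(p,q)=(0p,q).
\]
The point $(r,z)$ is isolated in $A$, so $B\cong X$ has an isolated point $s$. Lemma~\ref{lem:isolated} applies to the injection $\Ninfty\to X$ sending $x$ to the entrywise exclusive or of $s$ and $x$.
\end{proof}

\subsection{The cases of $\Ninfty$ and $2\times\Ninfty$}

Pradic refutes the Myhill property of $\Ninfty$ in Kleene--Vesley realizability using an antichain of Turing degrees~\cite[\S2.1]{Pradic}, and treats $2\times\Ninfty$ by a separate counting argument~\cite[\S4.2]{Pradic}. We adapt the injections and the counting of the second proof so that they handle both sets, without leaving the constructive theory. The conclusion is $\LLPO$: for each $t\in\Ninfty$, either $t$ is not an odd natural number or $t$ is not an even natural number. Clearly $\LPO$ implies $\LLPO$.

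We first need a dichotomy of a known kind~\cite{Ish91,Esc15,Pradic}.

\begin{lemma}\label{lem:dichotomy}
Assume $\MP$, and let $P\subseteq\Ninfty$ be decidable with $\infty\notin P$. Then $\LPO$ holds or $P$ is a finite subset of $\bN$.
\end{lemma}
\begin{proof}
Using the usual addition on $\Ninfty$, put $R=\{x\mid\exists y\in\Ninfty.\ x+y\in P\}$. This set omits $\infty$ and is decidable by Theorem~\ref{thm:search}. If $0\notin R$, then $P$ is empty, so assume $0\in R$. Search for an $x\in R$ with $x+1\notin R$. If there is one, it is finite by $\MP$, and $P\subseteq\{0,\dots,x\}$. If there is none, then $\bN\subseteq R$ by induction. Every point is then either in $R$, hence finite by $\MP$, or outside $R$, hence $\infty$.
\end{proof}

\begin{theorem}\label{thm:llpo}
Assume $\MP$. If $2\times\Ninfty$ has the $\dneg$ Myhill property, or if $\Ninfty$ has the Myhill property, then $\LLPO$ holds.
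\end{theorem}
\begin{proof}
Fix $t\in\Ninfty$. We may assume $t\geq2$. For $i\in\{0,1\}$, put
\[
S_i=\{k\in\bN\mid 2k+i<t\},\qquad K_i=(\{0\}\times\Ninfty)\cup(\{1\}\times S_i).
\]
Each $S_i$ is a decidable initial segment of $\bN$ containing $0$. Let $v_i(k)$ be $k$ if $k+1\in S_i$, and $k+2$ otherwise. Then $v_i$ is strictly increasing, and
\begin{equation}\label{eq:shift}
k+1\in S_i\iff v_i(k)\in S_{1-i}.
\end{equation}

We claim that either hypothesis gives a bijection $h:K_0\to K_1$. In $2\times\Ninfty$, the sets $K_i$ are stable by $\MP$. By~\eqref{eq:shift}, we have $K_i=f_i^{-1}(K_{1-i})$ for the injections
\[
f_i(0,x)=(0,x+1),\qquad f_i(1,0)=(0,0),\qquad f_i(1,x+1)=(1,\hat v_i(x)).
\]
In $\Ninfty$, let $A_i$ be the union of the set of even points with $\{2k+1\mid k\in S_i\}$. The map $(j,x)\mapsto 2x+j$ is a bijection $K_i\to A_i$. Define injections $u_i:\bN\to\bN$ with decidable image by
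\[
u_i(2k)=2k+2,\qquad u_i(1)=0,\qquad u_i(2k+3)=2v_i(k)+1.
\]
Then $A_i=\hat u_i^{-1}(A_{1-i})$. Indeed, the isolated point $1$ belongs to both sides. A point $y\neq1$ is even exactly when $\hat u_i(y)$ is, and~\eqref{eq:shift} accounts for the odd natural numbers. This proves the claim.

Let $P$ be the set of $x$ such that $h(0,x)$ has first component $1$, and define $Q$ likewise from $h^{-1}$. If $\infty$ lies in $P$ or $Q$, then Lemma~\ref{lem:isolated} gives $\LPO$. By Lemma~\ref{lem:dichotomy}, we may therefore assume that $P$ and $Q$ are finite.

The bijection $h$ maps $\{0\}\times(\Ninfty\setminus P)$ onto $\{0\}\times(\Ninfty\setminus Q)$. What remains is a bijection $P+S_0\cong Q+S_1$. So if $t$ is finite, then
\begin{equation}\label{eq:count}
|Q|-|P|=|S_0|-|S_1|=t\bmod 2.
\end{equation}
Hence $t$ is not an odd natural number if $|P|=|Q|$, and is not an even natural number otherwise.
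\end{proof}

Kleene--Vesley realizability validates $\MP$. It does not validate $\LLPO$, since parity has no continuous extension to $\Ninfty$. Theorems~\ref{thm:lpo} and~\ref{thm:llpo} thus give the following.

\begin{corollary}
Kleene--Vesley realizability validates neither the Myhill property of $\Ninfty$ nor the $\dneg$ Myhill property of any of $2\times\Ninfty$, $\bN+\Ninfty$, $\bN\times\Ninfty$, $\Ninfty^2$, $\Cantor$, $\Baire$.
\end{corollary}

\begin{remark}
The same count gives the classical statement of~\cite[\S4.2]{Pradic} that, on $2\times\Ninfty$, a bijection $h\subseteq{\sim}$ and its inverse cannot be obtained continuously from codes for $f$ and $g$. Indeed, $f_0$ and $f_1$ depend continuously on $t$. If $h$ and $h^{-1}$ did too, then by compactness $P$ and $Q$ would be independent of $t$ for large $t$. For finite $t$ they inject into $S_1$ and $S_0$ respectively, so they are finite and satisfy~\eqref{eq:count}, a contradiction.
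\end{remark}

\section{Conclusion}

Theorem~\ref{thm:main} is Myhill's theorem for the discrete enumerable set $D$, followed by an extension of permutations that needs no extra axiom. Markov's principle serves only to establish the three properties of $D$. The $\LPO$ question in the statement asks whether $x$ belongs to $D$, and outside $D$ the bijection agrees with $f$. We leave open whether a weaker principle than $\MP$ suffices, and whether the implications of Theorem~\ref{thm:llpo} can be reversed.

\begin{thebibliography}{9}

\bibitem{Esc13}
M.~H. Escard\'o.
Infinite sets that satisfy the principle of omniscience in any variety of constructive mathematics.
\emph{Journal of Symbolic Logic} 78(3):764--784, 2013.

\bibitem{Esc15}
M.~H. Escard\'o.
Constructive decidability of classical continuity.
\emph{Mathematical Structures in Computer Science} 25(7):1578--1589, 2015.

\bibitem{FJS23}
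Y.~Forster, F.~Jahn and G.~Smolka.
A computational Cantor--Bernstein and Myhill's isomorphism theorem in constructive type theory.
In \emph{Certified Programs and Proofs (CPP 2023)}, ACM, 2023.

\bibitem{Ish91}
H.~Ishihara.
Continuity and nondiscontinuity in constructive mathematics.
\emph{Journal of Symbolic Logic} 56(4):1349--1354, 1991.

\bibitem{Kirst22}
D.~Kirst.
Computational back-and-forth arguments in constructive type theory.
In \emph{Interactive Theorem Proving (ITP 2022)}, LIPIcs, 2022.

\bibitem{Myhill55}
J.~Myhill.
Creative sets.
\emph{Zeitschrift f\"ur mathematische Logik und Grundlagen der Mathematik} 1:97--108, 1955.

\bibitem{Pradic}
C.~Pradic.
The Myhill isomorphism theorem does not generalize much.
arXiv:2507.05028, 2025.

\end{thebibliography}

\end{document}
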